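\documentclass[prd,nofootinbib,12pt]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Late-Time Krylov Complexity in Multimode Non-Inertial Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Krylov complexity $C_K$ of the vacuum grows under multimode Bogoliubov dynamics. For every dynamically unstable quadratic pair Hamiltonian with finitely many Rindler modes, we prove that the growth exponent is $\lambda=2\pi/(\tau_++\tau_-)$, where $\tau_\pm$ locate the nearest imaginary-time poles of the return amplitude. This exponent can be strictly larger than the rate of pair production. For independent channels we also obtain the exact prefactor and the limiting Krylov distribution. We then show that detuning-induced Krylov localization need not survive when channels are combined, although the pair number stays bounded. For almost all frequencies, two localized channels with opposite detunings undergo a sharp transition: $C_K$ is bounded for $\kappa>1$ and grows with exponent $\lambda(1-\kappa)$ for $\kappa<1$, with $\kappa$ given in closed form. Three or more localized channels with detunings of both signs give the full exponent $\lambda$, however strong the detuning.
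\end{abstract}

\maketitle

\section{Introduction}

Krylov complexity measures how far an evolving operator or state has moved along the chain produced by the Lanczos algorithm \cite{Parker,Spread}. Its late-time growth rate is widely used to characterize the spreading of quantum information. That rate is known exactly mainly when a rank-one algebra such as $su(1,1)$ generates the whole chain \cite{Geometry}.

An accelerated observer provides such a chain, since the Minkowski vacuum consists of correlated Rindler pairs \cite{Unruh}. Ma, Liu, Liu and Zhang \cite{Ma} showed that, for one pair channel with coupling $g$ and detuning $u$, the complexity $C_K(t)$ equals the mean pair number $N(t)$. It grows exponentially for $|u|<g$, grows quadratically for $|u|=g$, and is localized for $|u|>g$. For two inequivalent channels they found that $C_K-N$ starts at order $t^4$ or $t^6$. The superadditivity theorem of Murugan and van Zyl \cite{MvZ} gives $C_K\ge N$ at all times. For detunings $(u,-u)$, Liu and Li \cite{LiuLi} bounded the excess below by $(1-\mathcal F)/2$, where $\mathcal F$ is the fidelity of the two single-pair states. These results leave open how fast $C_K$ grows and whether localization persists.

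A general expectation comes from the relation between exponential spectral tails, imaginary-time singularities and linear Lanczos coefficients \cite{Parker,DG}. Coefficients $a_n\simeq\bar an$ and $b_n\simeq\bar bn$ suggest the exponent $(4\bar b^2-\bar a^2)^{1/2}$ \cite{Cao}. Riemann--Hilbert methods control the coefficients for regular weights \cite{Lunt,MvZW}, and Szeg\H o asymptotics give the late-time complexity in the ballistic regime \cite{Chakraborty}. Leading Lanczos asymptotics alone, however, do not establish the growth of $C_K$. We therefore estimate $C_K$ directly and assume nothing about $a_n$ or $b_n$.

Let $(-\tau_-,\tau_+)$ be the interval on which $\langle0|e^{sH}|0\rangle$ is finite. For every dynamically unstable quadratic pair Hamiltonian we prove
\begin{equation}
\lim_{t\to\infty}\frac{\ln C_K(t)}{t}=\lambda\equiv\frac{2\pi}{\tau_++\tau_-}.
\label{intro}
\end{equation}
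The two ends of the interval can be set by different channels, and then $C_K/N$ diverges exponentially. For independent channels we compute $\lim e^{-\lambda t}C_K$ exactly. We also treat channels that are all localized, with oscillation frequencies $\omega_\mu$. For two channels with opposite detunings and almost all frequencies, the tails no longer fix the exponent. It equals $\lambda\max(1-\kappa,0)$, where $\kappa=2\omega_1\omega_2(\tau_++\tau_-)^2/\pi^2$. A third channel restores Eq.~\eqref{intro}. In these systems $C_K$ can grow exponentially although the state is quasiperiodic and $N$ is bounded.

Section~\ref{framework} sets up the model and derives general bounds on $C_K$. Section~\ref{tails} obtains the exponent and the prefactor. Section~\ref{stable} treats the detuning-dominated channels, and Sec.~\ref{conclusion} collects the results and the remaining questions.

\section{Multimode Krylov Framework}
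\label{framework}

In this section we reduce the computation of $C_K$ to a problem of polynomial approximation. Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the Hamiltonian and on fixed auxiliary parameters such as $\epsilon$. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{The spectral measure}

We take finitely many wave-packet modes in the wedges $I$ and $II$, with the Hamiltonian of Ref.~\cite{Ma} up to a constant,
\begin{equation}
H_{\rm G}=\hat c_I^\dagger A_I\hat c_I+\hat c_{II}^\dagger A_{II}\hat c_{II}+\tr A_{II}
+\left(\hat c_I^\dagger G\,\hat c_{II}^{\dagger T}+{\rm h.c.}\right).
\label{HG}
\end{equation}
Here $A_I$ and $A_{II}$ are Hermitian and $G$ is arbitrary. The initial state is the vacuum $|0\rangle$ of these modes, and $N(t)=\langle\hat c_I^\dagger\hat c_I\rangle_t$. An important special case consists of $M$ independent channels,
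\begin{equation}
H_{\rm mm}=\sum_{\mu=1}^M\left[2u_\mu K_0^{(\mu)}+g_\mu\left(K_+^{(\mu)}+K_-^{(\mu)}\right)\right],\qquad g_\mu>0,
\label{Hmm}
\end{equation}
which is Eq.~\eqref{HG} with $A_I=A_{II}={\rm diag}(u_\mu)$ and $G={\rm diag}(g_\mu)$. A general $H_{\rm G}$ does not have this form, because the rotations that diagonalize $G$ need not diagonalize $A_I$ and $A_{II}$.

Let $\rho$ be the energy distribution of $|0\rangle$, and let $Z(s)=\int e^{sx}d\rho(x)$. For imaginary $s$, the state $e^{sH_{\rm G}}|0\rangle=Z\exp(\hat c_I^\dagger X\hat c_{II}^{\dagger T})|0\rangle$ obeys
\begin{equation}
X'=G+A_IX+XA_{II}^T+XG^\dagger X,\qquad Z'/Z=\tr(G^\dagger X)+\tr A_{II}.
\end{equation}
The solution is $X=UV^{-1}$ and $Z=1/D$, where
\begin{equation}
\begin{pmatrix}U\\V\end{pmatrix}=e^{s\mathcal M}\begin{pmatrix}0\\1\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}A_I&G\\-G^\dagger&-A_{II}^T\end{pmatrix},\qquad D(s)=\det V(s).
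\label{D}
\end{equation}
A characteristic function that is analytic at the origin is represented by its integral in a strip, and the finite real endpoints of that strip in the variable $s$ are singular \cite{Lukacs}. Hence $\tau_+$ and $-\tau_-$ are the real zeros of $D$ nearest to the origin on each side, with $\tau_\pm=\infty$ if there is none. Moreover, $D$ has no zeros in $-\tau_-<\Real s<\tau_+$. We put $\tau=\tau_++\tau_-$.

For one channel, $D=\cos\Omega s-(u/\Omega)\sin\Omega s$ with $\Omega^2=g^2-u^2$. Inverting $1/D$ gives three cases.
\begin{itemize}
\item \emph{Hyperbolic}, $u=g\cos\phi$ with $0<\phi<\pi$. The measure has a positive continuous density with pure exponential tails,
\begin{equation}
\frac{\sin\phi\;e^{(\pi/2-\phi)x/\Omega}}{2\Omega\cosh(\pi x/2\Omega)},\qquad
\tau_+=\frac{\phi}{\Omega},\qquad \tau_-=\frac{\pi-\phi}{\Omega}.
\end{equation}
\item \emph{Critical}, $u=\pm g$. The density is $g^{-1}e^{-|x|/g}$ on $\pm x\ge0$. Thus $\tau_\pm=1/g$ and $\tau_\mp=\infty$.
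\item \emph{Localized}, $u=\pm g\cosh\vartheta$ and $\omega=g\sinh\vartheta>0$. There are atoms at $\pm(2n+1)\omega$, $n\ge0$, with weights $(1-e^{-2\vartheta})e^{-2n\vartheta}$. Thus $\tau_\pm=\vartheta/\omega$ and $\tau_\mp=\infty$.
\end{itemize}
For $H_{\rm mm}$, the measure $\rho$ is the convolution of the channel measures $\rho_\mu$, so that
\begin{equation}
\tau_+=\min_\mu\tau_+^{(\mu)},\qquad\tau_-=\min_\mu\tau_-^{(\mu)}.
\label{minima}
\end{equation}

\subsection{The reference $SU(1,1)$ ladder}

Given finite $\tau_\pm$, define
\begin{equation}
\lambda=\frac{2\pi}{\tau},\qquad\theta=\frac{\pi\tau_+}{\tau},\qquad q=1-e^{2i\theta},\qquad
W(x)=\min\left(e^{-\tau_+x},e^{\tau_-x}\right).
\end{equation}
The hyperbolic channel with $\Omega=\lambda/2$ and $\phi=\theta$ has exactly these tails. We take $m$ identical copies of it as a reference system. Its spectral density is the Meixner--Pollaczek weight \cite{KLS}
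\begin{equation}
w_m=|h_m|^2\asymp(1+|x|)^{m-1}W(x),\qquad
h_m(x)=\frac{q^{m/2+ix/\lambda}\,\Gamma(m/2-ix/\lambda)}{\sqrt{2\pi\lambda\,(m-1)!}}.
\label{wm}
\end{equation}
Its Krylov amplitudes are those of an $SU(1,1)$ coherent state \cite{Geometry,Spread},
\begin{equation}
\varphi^{(m)}_n(t)=\binom{n+m-1}{n}^{1/2}\left(\frac{q\,e^{-\lambda t/2}}{1-e^{2i\theta-\lambda t}}\right)^m\chi(t)^n,\qquad
\chi(t)=-e^{i\theta}\frac{1-e^{-\lambda t}}{1-e^{2i\theta-\lambda t}}.
\label{coherent}
\end{equation}
Its complexity is $mN_*(t)$, where
\begin{equation}
N_*=\frac{|\chi|^2}{1-|\chi|^2}=\frac{\sinh^2(\lambda t/2)}{\sin^2\theta}.
\end{equation}
In terms of $v=e^{i\theta-\lambda z}$ we have $\chi(z)=-e^{-i\theta}(v-e^{i\theta})/(v-e^{-i\theta})$. Thus $\chi$ maps the strip $-\tau_-/2<\Imag z<\tau_+/2$ conformally onto the unit disc, with $\chi(0)=0$. On each horizontal line in the strip,
\begin{equation}
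1-|\chi(z)|^2=\frac{4\sin\theta\,\Imag v}{|v-e^{-i\theta}|^2}\ge c\,e^{-\lambda|\Real z|}.
\label{chigap}
\end{equation}

We need two estimates for the space $\mathcal P_n$ of polynomials of degree less than $n$, where $n\ge2$. Let $\|\cdot\|_*$ be the norm of $L^2(w_1)$. The orthonormal polynomials of $w_1$ have the generating function \cite{KLS}
\begin{equation}
\sum_{j\ge0}p_j(x)\zeta^j=\frac{e^{xs(\zeta)}}{\sqrt{(1+\zeta e^{i\theta})(1+\zeta e^{-i\theta})}},\qquad
s(\zeta)=\frac1{i\lambda}\ln\frac{1+\zeta e^{i\theta}}{1+\zeta e^{-i\theta}}.
\end{equation}
The Taylor coefficients of $s(\zeta)$ satisfy $|s_k|\le2/(\lambda k)$. Differentiation in $x$ gives $p_j'=\sum_{k=1}^js_kp_{j-k}$, and therefore
\begin{equation}
\|P'\|_*\le\frac2\lambda(1+\ln n)\|P\|_*,\qquad P\in\mathcal P_n.
\label{markov}
\end{equation}
This is a version of the logarithmic Markov inequality of Nevai and Totik \cite{NT}. On $|\zeta|=1-1/n$ we have $|\Real s|\le\pi/\lambda$ and $|\Imag s|\le\lambda^{-1}\ln2n$, and the square root has modulus at least $1/n$. Cauchy's estimate for $p_j$, followed by the Cauchy--Schwarz inequality, gives
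\begin{equation}
|P(x+iy)|\le3n^{3/2}e^{\pi|x|/\lambda}(2n)^{|y|/\lambda}\|P\|_*,\qquad P\in\mathcal P_n.
\label{complex}
\end{equation}
A tilde will mark reference quantities built from another pair $\tilde\tau_\pm$.

\subsection{Krylov complexity}

The first $n$ Lanczos vectors span $\mathcal P_n(H)|0\rangle$ \cite{Muck}. Polynomials are dense in $L^2(\rho)$ because $\rho$ has exponential moments. The probability of Krylov level at least $n$ is therefore
\begin{equation}
T_n(t)=\sum_{j\ge n}|\varphi_j(t)|^2=\min_{P\in\mathcal P_n}\|e^{-itx}-P\|_\rho^2,\qquad
C_K(t)=\sum_{n\ge1}T_n(t).
\label{Tn}
\end{equation}
A shift of the energy leaves $T_n$ unchanged. If one measure is at most $C$ times another, the same holds for the corresponding $T_n$ and $C_K$. Also, vectors in $\mathcal P_n(H)|0\rangle$ contain fewer than $n$ pairs, so $T_n$ is at least the probability of $n$ or more pairs. This is the known argument for $C_K\ge N$ \cite{Parker,MvZ}.

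For an upper bound we use the dual form of Eq.~\eqref{Tn},
\begin{equation}
T_n(t)=\sup_f|F(t)|^2,\qquad F(z)=\int\overline{f(x)}\,e^{-izx}d\rho(x),
\label{dual}
\end{equation}
where $f$ runs over unit vectors orthogonal to $\mathcal P_n$. Each $F$ has a zero of order at least $n$ at the origin, and $|F(z)|^2\le Z(2\Imag z)$. Choose $0<\tilde\tau_\pm<\tau_\pm$ and put $B=\max\{Z(\tilde\tau_+),Z(-\tilde\tau_-)\}$. The Schwarz lemma in the variable $\tilde\chi$ gives
\begin{equation}
|F(z)|^2\le B\,|\tilde\chi(z)|^{2n},\qquad C_K(t)\le B\,\tilde N_*(t).
\label{schwarz}
\end{equation}
Related conformal arguments appear in Refs.~\cite{BK,Driven}. Letting $\tilde\tau_\pm\to\tau_\pm$, we obtain for every $H_{\rm G}$
\begin{equation}
\limsup_{t\to\infty}\,t^{-1}\ln C_K(t)\le2\pi/\tau .
\label{upper}
\end{equation}

A lower bound requires $\rho$ to put enough weight on short intervals. For $0<d\le1$, let $\gamma(d)$ be the infimum of $\rho(I)/\int_Iw_1$ over half-open intervals $I$ of length $d$. For $x,y\in I$ we have $|f(x)|^2\le2|f(y)|^2+2d\int_I|f'|^2$. We average over $y$ with $\rho$, integrate over $x$ with $w_1$, and sum over a partition of $\mathbb R$. Since $w_1$ varies by a bounded factor on unit intervals, the result is
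\begin{equation}
\|f\|_*^2\le\frac{2}{\gamma(d)}\|f\|_\rho^2+Cd^2\|f'\|_*^2.
\label{sampling}
\end{equation}
Take $t\ge1$, $2\le n\le e^{\lambda t}$ and $f=e^{-itx}-P$ with $P\in\mathcal P_n$. Equation~\eqref{coherent} gives $\|f\|_*^2\ge|\chi(t)|^{2n}\ge c$. Equation~\eqref{markov} then gives $\|f'\|_*\le t+Ct(1+\|f\|_*)\le Ct\|f\|_*$. For $d=c_0/t$ with a small constant $c_0$, the last term of Eq.~\eqref{sampling} is absorbed on the left. Hence $T_n(t)\ge c\,\gamma(c_0/t)$, and for large $t$
\begin{equation}
C_K(t)\ge c\,e^{\lambda t}\,\gamma(c_0/t).
\label{lower}
\end{equation}
This derivation applies equally to $\tilde\lambda$ and $\tilde\gamma$ for any positive pair $\tilde\tau_\pm$.

\section{Tail-Controlled Krylov Dynamics}
\label{tails}

We first show that the bound \eqref{upper} is attained whenever the Bogoliubov dynamics is unstable. We then find the full leading asymptotics for independent channels.

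\subsection{Growth exponent of an unstable quadratic Hamiltonian}

Let $H_{\rm G}$ be any Hamiltonian \eqref{HG} for which $\mathcal M$ has a nonreal eigenvalue, and let $\Omega>0$ be the largest imaginary part of an eigenvalue. The matrix $e^{it\mathcal M}$ is pseudo-unitary. Its singular values other than $1$ come in pairs $e^{\pm r_j}$, and $|D(it)|=\prod_j\cosh r_j$ and $N=\sum_j\sinh^2r_j$. Consequently,
\begin{equation}
|D(it)|\ge\tfrac12e^{\Omega|t|},\qquad\lim_{t\to\infty}t^{-1}\ln N(t)=2\Omega .
\label{Ddecay}
\end{equation}
Together with $C_K\ge N$ and Eq.~\eqref{upper}, this shows that $\tau_\pm$ are finite. It remains to bound the weight of short intervals from below.

We use a standard minimum-modulus estimate. Fix a compact segment $\Sigma$ inside an open rectangle. Suppose that $f$ is analytic with $|f|\le1$ on the rectangle, and that $\max_\Sigma|f|\ge e^{-L}$ with $L\ge2$. Then $f$ has zeros $z_1,\dots,z_\ell$, with $\ell\le CL$, such that
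\begin{equation}
|f(z)|\ge e^{-CL}\prod_{j=1}^{\ell}\min(1,|z-z_j|),\qquad z\in\Sigma .
\label{minmod}
\end{equation}
To see this, map the rectangle to the unit disc and choose a smaller concentric open disc containing the image of $\Sigma$. Jensen's formula bounds the number of zeros in that disc by $CL$. Divide $f$ by their Blaschke factors and apply Harnack's inequality to minus the logarithm of the modulus of the quotient.

We apply this first to $D$. Since $D$ is an exponential polynomial, its translates span a finite-dimensional space, on which all norms are equivalent. After normalization, the functions $s\mapsto D(s+it)$ therefore satisfy the hypothesis on $\Sigma=[-\tau_-,\tau_+]$ with $L$ independent of $t$. All zeros lie outside the open strip, so Eqs.~\eqref{Ddecay} and \eqref{minmod} give
\begin{equation}
|Z(s+it)|\le C\delta^{-C}e^{-\Omega|t|},\qquad\delta=\min(1,\tau_+-s,\tau_-+s).
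\end{equation}
Thus $\rho$ has the analytic density $w(z)=(2\pi)^{-1}\int Z(s+it)e^{-(s+it)z}dt$. We choose $s$ at a distance of order $1/(2+|x|)$ from the appropriate end of the strip and find
\begin{equation}
|w(x+iy)|\le C(2+|x|)^{C}W(x),\qquad|y|\le\Omega/2.
\label{wupper}
\end{equation}

Next we show that there is an $R\ge1$ with
\begin{equation}
\max_{|y-x|\le R}w(y)\ge c\,W(x)\qquad\text{for all real }x.
\label{wlower}
\end{equation}
The argument is of Wiener--Ikehara type. Let $k$ be the order of the pole of $Z$ at $\tau_+$, and put $w_+(y)=e^{\tau_+y}w(y)$. Let $P_0$ be the polynomial of degree $k-1$ whose Laplace transform on $y>0$ is the principal part at that pole. By Eq.~\eqref{wupper}, $w_+-P_0\mathbf 1_{y>0}$ is a tempered function, and its Fourier transform is smooth near the origin. Choose a Schwartz function $\mathcal K\ge0$, with $\mathcal K(0)>0$, whose Fourier transform is supported in that neighborhood. The Riemann--Lebesgue lemma gives $(\mathcal K*w_+)(x)\sim c\,x^{k-1}$ as $x\to+\infty$.

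Since $w_+\ge0$, it follows that $\int_x^{x+1}w_+\le C(1+|x|)^{k-1}$ for all $x$. For a large fixed $R$, the region $|y-x|>R$ therefore contributes less than half of $(\mathcal K*w_+)(x)$. This proves Eq.~\eqref{wlower} for large positive $x$. The pole at $-\tau_-$ handles large negative $x$, and enlarging $R$ covers the remaining bounded range.

By Eqs.~\eqref{wupper} and \eqref{wlower}, we can apply Eq.~\eqref{minmod} to the normalized function $w(x+\cdot)$ on $\Sigma=[-R,R]$, with $L=C\ln(2+|x|)$. In an interval $I\ni x$ of length $d$, a subset of measure at least $d/2$ stays at distance at least $cd/L$ from all the $z_j$. Hence, for each $\epsilon>0$,
\begin{equation}
\rho(I)\ge d\,W(x)\,e^{-CL\ln(L/d)}\ge c\,d\,W(x)\,e^{-\epsilon|x|-C\ln^2d},
\end{equation}
where we used $L\ln(L/d)\le2L^2+\ln^2d$. For $\tilde\tau_\pm=\tau_\pm+\epsilon$, this says that $\tilde\gamma(d)\ge c\,e^{-C\ln^2d}$. Equation~\eqref{lower} then bounds the exponent below by $2\pi/(\tau+2\epsilon)$. Letting $\epsilon\to0$ and using Eq.~\eqref{upper}, we obtain for every unstable $H_{\rm G}$
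\begin{equation}
\boxed{\lim_{t\to\infty}\frac{\ln C_K(t)}{t}=\frac{2\pi}{\tau_++\tau_-}\ \ge\ 2\Omega=\lim_{t\to\infty}\frac{\ln N(t)}{t}.}
\label{exponent}
\end{equation}
For $H_{\rm mm}$ we have $2\Omega=\max_\mu2\pi/(\tau_+^{(\mu)}+\tau_-^{(\mu)})$. The inequality is then strict unless a single channel attains both minima in Eq.~\eqref{minima}.

\subsection{Exact prefactor and limiting Krylov distribution}
\label{prefactor}

Now consider $H_{\rm mm}$ with $\tau<\infty$ and at least one hyperbolic or critical channel. We call it channel $1$ and, reflecting the energy if necessary, take $u_1\ge0$. Then $\rho=\rho_1*\rho_{\rm rest}$ has a density $w$. We claim that
\begin{equation}
c\,w_1\le w\le C\,w_m\qquad\text{for any fixed }m\ge M.
\label{sandwich}
\end{equation}
The density of $\rho_1$ is at most $Cw_1$, and each $\rho_\mu$ gives weight at most $CW(x)$ to $[x,x+1]$. Hence $\rho_\mu*w_k\le Cw_1*w_k=Cw_{k+1}$, which proves the upper bound.

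For the lower bound, the density of $\rho_1$ is bounded below on compact subsets of $\mathbb R$ in the hyperbolic case, and of $[0,\infty)$ in the critical case. In the latter case $\tau_-<\infty$ forces the support of $\rho_{\rm rest}$ to be unbounded below. So $w$ is bounded below on compact sets. Now consider either tail. If channel $1$ attains the corresponding minimum in Eq.~\eqref{minima}, restrict $\rho_{\rm rest}$ to a bounded set of positive weight. Otherwise $\rho_{\rm rest}([x-R,x])\ge cW(x)$ in that tail for a fixed $R$, and we use the lower bound for $\rho_1$ on $[0,R]$. Both cases give $w\ge cW$.

Equations~\eqref{Tn} and \eqref{sandwich} already show that $C_K(t)\asymp N_*(t)$ at all times. To find the limit of the ratio, fix $\xi>0$ and put $n=\lceil\xi e^{\lambda t}\rceil$. Then $T_n(t)$ is the squared distance in $L^2(w)$ from the constant function $1$ to the space $e^{itx}\mathcal P_n$. We identify the limit of this space in the reference system and then transfer it to $w$.

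The Mellin transform
\begin{equation}
(\mathcal U\psi)(x)=\frac1{\sqrt{2\pi\lambda}}\int_0^\infty\psi(y)\,y^{-1/2-ix/\lambda}dy
\end{equation}
is unitary from $L^2(0,\infty)$ to $L^2(\mathbb R)$. By the Paley--Wiener theorem it maps $L^2(0,\xi)$ onto $\xi^{-ix/\lambda}\mathcal H^2$, where $\mathcal H^2$ is the Hardy space of the upper half-plane. Put $\psi_m(y)=q^my^{(m-1)/2}e^{-qy}/\sqrt{(m-1)!}$. For fixed real $r$, Eq.~\eqref{coherent} gives
\begin{equation}
e^{\lambda t/2}(-e^{i\theta})^{-j}\varphi^{(m)}_j(t+r)=e^{-\lambda r/2}\psi_m(ye^{-\lambda r})+o(1),\qquad y=je^{-\lambda t},
\label{scaling}
\end{equation}
uniformly for bounded $y$. The Mellin transform of the limit is $e^{-irx}h_m(x)$.

For a function $h$, write $\mathcal V[h]=\{f:hf\in\xi^{-ix/\lambda}\mathcal H^2\}$. Let $\Pi_t$ be the orthogonal projection onto $e^{itx}\mathcal P_n$ in $L^2(w_m)$. Its matrix elements
\begin{equation}
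\langle e^{-irx},\Pi_te^{-ir'x}\rangle=\sum_{j<n}\overline{\varphi^{(m)}_j(t+r)}\,\varphi^{(m)}_j(t+r')
\end{equation}
are Riemann sums over $0<y<\xi$. By Eq.~\eqref{scaling}, they converge to those of the projection onto $\mathcal V[h_m]$. The exponentials span a dense subspace, and weak convergence of projections to a projection is strong convergence. So $\Pi_t$ converges strongly to the projection onto $\mathcal V[h_m]$, for each $m$.

As in linear prediction theory \cite{DM}, we now factor $w=|h|^2$ with
\begin{equation}
h=h_1\Theta,\qquad
\Theta(z)=\exp\left[\frac1{2\pi i}\int\left(\frac1{y-z}-\frac y{1+y^2}\right)\ln\frac{w(y)}{w_1(y)}\,dy\right].
\label{outer}
\end{equation}
The integral converges by Eq.~\eqref{sandwich}, and $\Theta$ is an outer function. We use two classical facts \cite{Garnett}. By the Beurling--Lax theorem, a bounded outer function times $\mathcal H^2$ is dense in $\mathcal H^2$. By Smirnov's theorem, an outer function times an $\mathcal H^2$ function lies in $\mathcal H^2$ if it is square integrable on $\mathbb R$.

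Choose $m\ge M$ odd. Then $h_m/h_1$ is a polynomial whose zeros lie in the lower half-plane, so $h/h_m$ is a bounded outer function. Thus $\mathcal V[h_m]$ is a dense subspace of $\mathcal V[h]$ in $L^2(w)$. For $f\in\mathcal V[h_m]$ we have $\Pi_tf\to f$ in $L^2(w_m)$, hence in $L^2(w)$. It follows that $\limsup T_n(t)\le{\rm dist}(1,\mathcal V[h])^2$.

Conversely, the best approximants $f_t\in e^{itx}\mathcal P_n$ to $1$ are bounded in $L^2(w)$. Along a sequence realizing $\liminf T_n(t)$, let $f$ be a weak limit point. It is also a weak limit in $L^2(w_1)$, so the strong convergence for $m=1$ gives $f\in\mathcal V[h_1]$. Smirnov's theorem then gives $f\in\mathcal V[h]$. Weak lower semicontinuity of the norm yields the reverse inequality. We have proved the limit law
\begin{equation}
\boxed{\lim_{t\to\infty}\sum_{j\ge\xi e^{\lambda t}}|\varphi_j(t)|^2=\int_\xi^\infty|\psi(y)|^2dy,\qquad\psi=\mathcal U^{-1}h.}
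\label{law}
\end{equation}

The Krylov level of the reference system is a sum of $m$ geometric variables. Hence $T_n(t)\le C|\chi(t)|^{2n/m}\le Ce^{-c\xi}$, and dominated convergence in $\xi$ gives $e^{-\lambda t}C_K\to\int y|\psi|^2dy$. Because $|\psi|^2$ has an exponential tail, $\mathcal U\psi$ is analytic in the upper half-plane. It equals $h_1\Theta$ there, since the two have the same nontangential boundary values. Thus $\int y|\psi|^2dy=\int|h(x+i\lambda/2)|^2dx$. Using $h_1(x+i\lambda/2)=h_2(x)/q$ and $|q|=2\sin\theta$, we arrive at
\begin{equation}
\boxed{\lim_{t\to\infty}e^{-\lambda t}C_K(t)=\frac{1}{4\sin^2\theta}\int dx\,w_2(x)
\exp\left[\frac{\lambda}{2\pi}\int\frac{\ln[w(y)/w_1(y)]}{(x-y)^2+\lambda^2/4}\,dy\right].}
\label{amplitude}
\end{equation}
The limit is finite and positive. As a check, take three identical channels, so that $w=w_3$. The exponential factor is then $2\sin^2\theta\,(1+x^2/\lambda^2)$. Its average with $w_2$ is $3$, in agreement with $C_K=3N_*$.

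\subsection{Two inequivalent detunings}

For equal couplings $g$ and detunings $(u,-u)$, the setting of Ref.~\cite{LiuLi}, we find
\begin{equation}
\lambda=\frac{\pi\sqrt{g^2-u^2}}{\arccos(|u|/g)}\quad(|u|<g),\qquad\lambda=\pi g\quad(|u|=g).
\end{equation}
As $|u|$ goes from $0$ to $g$, the rate of pair production falls from $2g$ to zero, while the Krylov exponent rises from $2g$ to $\pi g$. At the critical point $N=2g^2t^2$, but $C_K\asymp\sinh^2(\pi gt/2)$. In the dictionary of Ref.~\cite{Ma}, $e^{2gt}$ is asymptotically proportional to the acceleration, so $C_K$ grows as its $\pi/2$ power.

One point can be solved in closed form. At $u=g/\sqrt2$ we have $Z=1/\cos2\Omega s$, which is the transform of a single resonant channel. Hence $C_K=\sinh^22\Omega t=N+N^2/4$ at all times. This agrees with $\lambda=4\Omega$ and with the short-time result $C_K-N\simeq g^4t^4$ of Ref.~\cite{Ma}. For the parameters plotted in that paper, $g_1=g_2=1$ and $(u_1,u_2)=(0.2,0.6)$, Eq.~\eqref{exponent} gives $\lambda\approx2.12$, whereas $2\Omega\approx1.96$.

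\section{Beyond the Unstable Sector: Krylov Dynamics of Localized Channels}
\label{stable}

In this section every channel of $H_{\rm mm}$ satisfies $|u_\mu|>g_\mu$, unless stated otherwise. Then $N(t)\le\sum_\mu g_\mu^2/\omega_\mu^2$ at all times. After a shift of the energy, $\rho$ consists of atoms at $\sum_\mu2\,{\rm sgn}(u_\mu)\,\omega_\mu n_\mu$ with geometric weights. The width $\tau$ is finite exactly when detunings of both signs occur.

In that case $\gamma(d)$ is controlled by a counting argument. Let channel $1$ attain $\tau_+$. Suppose that the energies of the other channels, with at most $J$ quanta each, meet every arc of length $d/2$ modulo $2\omega_1$. Adding a fixed number $O(J)$ of quanta to a negatively detuned channel makes all these energies negative and only rotates the set. Every interval of length $d/2$ at $x\ge0$ then contains an atom with $n_1\ge0$ and weight at least $e^{-\tau_+x-CJ}$. If the analogous property holds for the channel attaining $\tau_-$, we obtain
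\begin{equation}
\gamma(d)\ge e^{-CJ}.
\label{count}
\end{equation}
Below, $\|x\|_{\mathbb Z}$ is the distance from $x$ to the nearest integer. The discrepancy of a probability measure on $\mathbb R/\mathbb Z$ is the largest difference between the weight and the length of an arc.

\subsection{Delocalization induced by three or more channels}

Let $M\ge3$, with detunings of both signs. Assume that, for all distinct indices $\mu,\mu',\mu''$ and all integers $k\ge1$,
\begin{equation}
\|k\omega_{\mu'}/\omega_\mu\|_{\mathbb Z}+\|k\omega_{\mu''}/\omega_\mu\|_{\mathbb Z}\ge c\,k^{-2/3}.
\label{dio3}
\end{equation}
Since $\sum k^{-4/3}<\infty$, the Borel--Cantelli lemma shows that this holds for almost all frequencies.

Let $j'$ and $j''$ be independent, each a sum of $13$ independent integers uniform on $\{0,\dots,J-1\}$. For either choice of signs, the distribution of $(\pm j'\omega_{\mu'}\pm j''\omega_{\mu''})/\omega_\mu$ modulo $1$ has Fourier coefficients bounded by $(Ck^{2/3}/J)^{13}$. The Erd\H os--Tur\'an inequality \cite{KN}, with cutoff $J^{4/3}$, bounds its discrepancy by
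\begin{equation}
CJ^{-4/3}+C\sum_{k\le J^{4/3}}k^{-1}J^{-13/9}\le CJ^{-4/3}.
\end{equation}
Thus $O(d^{-3/4})$ quanta suffice in Eq.~\eqref{count}. Equation~\eqref{lower} gives $C_K\ge\exp(\lambda t-Ct^{3/4})$ for large $t$. With Eq.~\eqref{upper}, we conclude that
\begin{equation}
\boxed{\lim_{t\to\infty}\frac{\ln C_K(t)}{t}=\lambda>0,\qquad\sup_tN(t)<\infty.}
\label{three}
\end{equation}

\subsection{Localization transition induced by two opposite detunings}

Let $M=2$, with $u_1>g_1$ and $u_2<-g_2$. Put $a=2\omega_1$, $b=2\omega_2$ and $\alpha=b/a$. The atoms are at $x=an_1-bn_2$, with weights proportional to
\begin{equation}
e^{-\tau_+an_1-\tau_-bn_2}=e^{-\tau_+x-\tau bn_2}.
\label{weights}
\end{equation}
We define
\begin{equation}
\kappa=\frac{ab\tau^2}{2\pi^2}=\frac2{\pi^2}\left(\vartheta_1\sqrt{\frac{\omega_2}{\omega_1}}+\vartheta_2\sqrt{\frac{\omega_1}{\omega_2}}\right)^2,\qquad
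\vartheta_\mu={\rm arccosh}\frac{|u_\mu|}{g_\mu}.
\end{equation}
We assume that
\begin{equation}
\|k\alpha\|_{\mathbb Z}\ge c\,k^{-\nu_0}\quad(k\ge1)\qquad\text{for some }1\le\nu_0<2.
\label{dio2}
\end{equation}
This holds for almost all $\alpha$ and for every quadratic irrational, and it passes from $\alpha$ to $1/\alpha$. Fix $\nu\in(\nu_0,2)$. Any $J$ consecutive multiples of $\alpha$ then have discrepancy $O(J^{-1/\nu})$ (Ref.~\cite{KN}, Ch.~2, Theorem 3.2). Equation~\eqref{count} gives
\begin{equation}
\gamma(d)\ge\exp(-Cd^{-\nu}).
\label{crude}
\end{equation}

This bound is too weak to fix the exponent, so we use interpolation at the points $e^{2\pi ik\alpha}$. The construction is suggested by sampling on quasicrystals \cite{MM} and by polynomial estimates on exponential curves \cite{CP}. Let $Q_J(\zeta)=\prod_{k=0}^{J-1}(\zeta-e^{2\pi ik\alpha})$. For fixed $R>1$ we have, uniformly in $\zeta$ and $0\le k<J$,
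\begin{equation}
|Q_J(\zeta)|\le e^{o(J)}\ \ (|\zeta|=1),\qquad
|Q_J(\zeta)|=R^Je^{o(J)}\ \ (|\zeta|=R),\qquad
|Q_J'(e^{2\pi ik\alpha})|=e^{o(J)}.
\label{QJ}
\end{equation}
Indeed, Koksma's inequality \cite{KN} bounds the error of an average by the variation of the function times the discrepancy. We apply it to $y\mapsto\max(\ln|\zeta-e^{2\pi iy}|,-3\ln J)$, which has variation $O(\ln J)$ and mean $\ln|\zeta|+o(1)$. By Eq.~\eqref{dio2}, the truncation does not affect the distances between distinct nodes for large $J$.

\emph{Upper bound.} A function $F$ in Eq.~\eqref{dual} has the form
\begin{equation}
F(z)=\Phi(z_1,z_2),\qquad z_1=e^{-a\tau_+/2-iaz},\qquad z_2=e^{-b\tau_-/2+ibz},
\end{equation}
where $\Phi$ is a power series whose coefficients have $\ell^2$ norm at most one. Thus $|\Phi|^2\le(1-|z_1|^2)^{-1}(1-|z_2|^2)^{-1}$. Fix a small $\epsilon>0$, put $\tilde\tau_\pm=\tau_\pm-\epsilon$, and choose
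\begin{equation}
J=\left\lfloor(1-\epsilon)\frac{a\ln n}{\pi\tilde\lambda}\right\rfloor.
\end{equation}
Take any $z$ with $\Imag z=\tau_+/2-\epsilon$. Among its translates by multiples of $2\pi/a$, there are $J$ consecutive ones with real part in $[-\pi J/a,\pi J/a]$. At these points, Eqs.~\eqref{chigap} and \eqref{schwarz} give $|F|\le C\exp(-cn^\epsilon)$.

All these points have the same coordinate $z_1$ as $z$, with $|z_1|=e^{-a\epsilon}$. Their second coordinates are $\zeta_0e^{2\pi ik\alpha}$, $0\le k<J$, with $|\zeta_0|=e^{-b(\tau/2-\epsilon)}$. The function $\Psi(\zeta)=\Phi(z_1,\zeta_0\zeta)$ is bounded by $C$ on $|\zeta|\le R=e^{b(\tau/2-2\epsilon)}$, and $F(z)$ is one of its values on $|\zeta|=1$. The Hermite interpolation formula reads
\begin{equation}
\Psi(\zeta)=\sum_{k<J}\frac{\Psi(e^{2\pi ik\alpha})\,Q_J(\zeta)}{Q_J'(e^{2\pi ik\alpha})(\zeta-e^{2\pi ik\alpha})}
+\frac1{2\pi i}\oint_{|\zeta'|=R}\frac{Q_J(\zeta)\,\Psi(\zeta')}{Q_J(\zeta')(\zeta'-\zeta)}\,d\zeta' .
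\end{equation}
With Eq.~\eqref{QJ}, it gives $|F(z)|\le e^{o(J)}(2^Je^{-cn^\epsilon}+R^{-J})$. Hence $|F(z)|^2\le Cn^{-\kappa+O(\epsilon)}$ on the whole line.

Exchanging the channels gives the same bound on $\Imag z=-\tau_-/2+\epsilon$. Since $F$ is bounded between the two lines, the Phragm\'en--Lindel\"of principle extends the bound to the real axis. Therefore
\begin{equation}
\sup_tT_n(t)\le n^{-\kappa+o(1)}.
\label{tailupper}
\end{equation}
For $\kappa>1$ this is summable, so $C_K$ is bounded. For $\kappa\le1$, Eq.~\eqref{schwarz} shows that the terms with $n>e^{(\lambda+\epsilon)t}$ contribute $o(1)$ to $C_K$. Summing Eq.~\eqref{tailupper} over the other terms gives $C_K\le e^{\lambda(1-\kappa)t+o(t)}$.

\emph{Lower bound.} Let $n=\lfloor e^{(1-\epsilon)\lambda t}\rfloor$, and let $P\in\mathcal P_n$ be the minimizer in Eq.~\eqref{Tn}, so that $\|P\|_\rho\le1$. Equations~\eqref{markov}, \eqref{sampling} and \eqref{crude}, with $d=c_0/t$, give
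\begin{equation}
\|P\|_*\le\exp(Ct^\nu).
\label{Pcrude}
\end{equation}
We construct a linear functional that is large on $e^{-itx}$, is negligible on $P$, and depends essentially only on atoms of sufficient weight. Fix $\beta\in(\nu/2,1)$ and set
\begin{equation}
J=\left\lceil\frac{at}{\pi}\right\rceil,\qquad j_0=\left\lceil\frac{t^\beta}{b}\right\rceil,\qquad\sigma=\ln^2t,\qquad
S(z)=\prod_{j=j_0}^{j_0+J-1}\left(1-e^{2\pi i(z+bj)/a}\right).
\end{equation}
The zeros of $S$ are simple and lie at $x=ak-bj$, with $k\in\mathbb Z$ and $j$ in the range of the product. By Eq.~\eqref{QJ}, $|S'(x)|=e^{o(t)}$ at each of them. For an entire function $f$ of exponential type and any $Y>0$, the residue theorem gives
\begin{equation}
\Lambda(f)\equiv2\pi i\sum_{S(x)=0}\frac{f(x)\,e^{itx-x^2/\sigma^2}}{S'(x)}
=\left(\int_{\mathbb R-iY}-\int_{\mathbb R+iY}\right)\frac{f(z)\,e^{itz-z^2/\sigma^2}}{S(z)}\,dz .
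\label{functional}
\end{equation}

For $f=e^{-itx}$ take $Y=\sigma$. Since $Je^{-2\pi\sigma/a}\to0$, we have $1/S=1+o(1)$ on the upper line and $1/S=o(1)$ on the lower line, uniformly. Hence $|\Lambda(e^{-itx})|=\sqrt\pi\,\sigma\,(1+o(1))$.

For $f=P$ take $Y=t$. On both lines $|e^{itz}/S(z)|\le2e^{-t^2}$ for large $t$. Equations~\eqref{complex} and \eqref{Pcrude} then give
\begin{equation}
|\Lambda(P)|\le\exp\left[-t^2+(1-\epsilon)t^2+t^2/\sigma^2+Ct^\nu+C\sigma^2\right]\longrightarrow0.
\end{equation}
Thus $f=e^{-itx}-P$ satisfies $|\Lambda(f)|\ge2$ for large $t$.

On the real axis, $|f(x)|\le\exp(Ct^\nu+\pi|x|/\lambda)$. Because $2\beta>\nu$, the terms of Eq.~\eqref{functional} with $|x|>t^\beta$ sum to $o(1)$. There are $O(t^2)$ other terms, so $|f(x)|\ge e^{-o(t)}$ at some zero with $|x|\le t^\beta$. At this zero $ak=x+bj\ge0$, so it is an atom of $\rho$. By Eq.~\eqref{weights}, its weight is at least $e^{-\tau bJ-o(t)}$. Since $\tau ab/\pi=\kappa\lambda$, we find
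\begin{equation}
T_n(t)=\|f\|_\rho^2\ge e^{-\kappa\lambda t-o(t)}.
\label{taillower}
\end{equation}
Finally, $C_K\ge nT_n$ and $\epsilon$ is arbitrary. Combining the two bounds, under the condition \eqref{dio2} we arrive at
\begin{equation}
\boxed{\lim_{t\to\infty}\frac{\ln C_K(t)}{t}=\lambda(1-\kappa)\quad(\kappa\le1),\qquad
\sup_tC_K(t)<\infty\quad(\kappa>1).}
\label{transition}
\end{equation}

For example, take $u_1/g_1=-u_2/g_2=1.5$, the magnitude used to illustrate localization in Ref.~\cite{Ma}, and $g_2=\sqrt2\,g_1$. Then $\alpha=\sqrt2$ and $\kappa\approx0.77$. The mean pair number never exceeds $1.6$, while $C_K$ grows with exponent approximately $0.97\,g_1$.

\subsection{Localized limits and physical interpretation}

Localization survives in two further situations. If all frequency ratios are rational, the state is periodic up to a phase. Equation~\eqref{schwarz}, applied over one period, then bounds $C_K$.

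The second situation is that all detunings have the same sign, say positive. Then $\rho$ is supported on $[0,\infty)$, and we may let $\tilde\tau_-\to\infty$ in Eq.~\eqref{schwarz}:
\begin{equation}
|F(t)|^2\le B\left(\frac{t^2}{t^2+\tilde\tau_+^2}\right)^n,\qquad C_K(t)\le B\,t^2/\tilde\tau_+^2 .
\label{halfplane}
\end{equation}
This remains true if some channels are critical with the same sign. In that case $C_K\ge N$ gives $C_K\asymp t^2$.

Suppose now that all channels are localized, and that $|\sum_\mu k_\mu\omega_\mu|\ge c|k|^{-M}$ for all nonzero $k\in\mathbb Z^M$. This holds for almost all frequencies. Put $E=n^{1/(16M)}$, so that each atom below $E$ is at distance at least $cn^{-1/16}$ from all others. Write $F(t)=\sum_xF_xe^{-itx}$, where $\sum_x|F_x|\le1$. For an atom $x\le E$, average $F(t)e^{itx}$ over a centered Gaussian of standard deviation $n^{1/8}$. The average equals $F_x+O(e^{-cn^{1/8}})$. It is also $O(e^{-cn^{1/4}})$, by Eq.~\eqref{halfplane} for $|t|\le n^{1/4}$ and by $|F|\le1$ elsewhere. The atoms above $E$ contribute at most $\rho(x>E)^{1/2}$ to $\sum_x|F_x|$. Hence
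\begin{equation}
\sup_tT_n(t)^{1/2}\le CE^Me^{-cn^{1/8}}+Ce^{-cE},
\end{equation}
and $C_K$ is bounded.

The results for detunings of both signs have a common interpretation. Polynomials of degree $e^{\lambda t}$ are needed to follow $e^{-itx}$ on the energy scale $1/t$. With opposite detunings, highly excited states fill in the spectrum on that scale near any fixed energy. Two channels need of order $t$ quanta to do so, which costs a probability $e^{-\kappa\lambda t}$. Three channels need only $o(t)$ quanta, and the cost no longer changes the exponent.

The growth in Eqs.~\eqref{three} and \eqref{transition} is carried by a tail of small probability, since the orbit of a quasiperiodic state is precompact. By contrast, in Eq.~\eqref{law} the whole distribution moves to levels of order $e^{\lambda t}$. Equations~\eqref{tailupper} and \eqref{taillower} also give $\sup_tT_n(t)=n^{-\kappa+o(1)}$. Even for $\kappa>1$, a second channel with opposite detuning thus replaces exponential localization by a power law.

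\section{Conclusion and Outlook}
\label{conclusion}

We have shown that the Krylov exponent of every unstable Hamiltonian \eqref{HG} is fixed by two real zeros of the determinant \eqref{D}. The difference between complexity and pair number, previously established at short times and through lower bounds, can therefore change the growth rate itself. For independent channels the late-time behavior is as follows.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Channels & $C_K(t)$\\
\hline
Not all localized, $\tau<\infty$ & $e^{\lambda t}$ times the constant \eqref{amplitude}\\
Not all localized, $\tau=\infty$ & $\asymp t^2$\\
All localized, one sign of detuning & bounded\\
Two localized, opposite signs, $\kappa>1$ & bounded\\
Two localized, opposite signs, $\kappa\le1$ & $e^{\lambda(1-\kappa)t+o(t)}$\\
Three or more, all localized, both signs & $e^{\lambda t+o(t)}$\\
\hline
\end{tabular}
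\end{center}
The first two rows hold for all parameter values. The last four hold under the Diophantine conditions of Sec.~\ref{stable}, and hence for almost all frequencies.

Several questions remain. We have not decided whether $C_K$ is bounded at $\kappa=1$, nor treated irrational frequencies that violate the Diophantine conditions. For an $H_{\rm G}$ that does not split into channels, we have the exponent but not the prefactor in the unstable case, and only general bounds when the spectrum of $\mathcal M$ is real. Equations~\eqref{schwarz} and \eqref{lower} use no Gaussian structure, and Eqs.~\eqref{law} and \eqref{amplitude} hold for any density that obeys Eq.~\eqref{sandwich} for some $m$. They can therefore be applied to interacting fields whenever the spectral measure can be estimated.

\end{document}
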